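# On Weights for the One-Sided Maximal Operator

Claude

*Autonomous unpublished manuscript*

### Charging anchored cubes to crowns

**Abstract.** Fix a weight $w$ and a function $f$ on $\mathbb R^d$. At each point $x$ you may average $|f|$ over any axis-parallel cube with lower-left corner $x$. Call the supremum of these averages $M^+f(x)$. For which weights is $M^+$ bounded on $L^p(w)$?

Sawyer answered this for the line in 1986. Beyond the line, the known characterizations concern weak-type inequalities or modified operators. We answer the question for the plane: for $1<p<\infty$, it is necessary and sufficient to test $M^+$ on the functions $w^{1-p'}\chi_Q$, where $Q$ is a square. We also determine the endpoint behavior in higher dimensions. The one-sided Fefferman–Stein inequality holds on $L\log L$ for every $d$, and this is optimal for every $d\ge3$.

Our analysis uses a charging scheme that resembles one designed for packing anchored rectangles.

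## 1 Introduction

For $x\in\mathbb R^d$ and $r>0$, let $Q^\pm(x,r)=x\pm[0,r]^d$. The *one-sided maximal operators* are
$$M^\pm f(x)=\sup_{r>0}\ r^{-d}\int_{Q^\pm(x,r)}|f|.$$
A *weight* is a locally integrable function $w$ that is positive almost everywhere. For $1<p<\infty$ we write $p'=p/(p-1)$ and $\sigma=w^{1-p'}$. The problem is to describe the weights for which $M^+$ is bounded on $L^p(w)$.

Sawyer [14] solved it for $d=1$. There the answer is the condition
$$w\bigl(Q^-(x,r)\bigr)\,\sigma\bigl(Q^+(x,r)\bigr)^{p-1}\le Cr^{dp}\qquad\text{for all }x,r.\tag{$A_p^+$}$$
Its endpoint version $A_1^+$ reads $M^-w\le Cw$.

It took 25 years until Forzani, Martín-Reyes and Ombrosi [6] characterized the *weak-type* inequality in the plane. To our knowledge, the strong-type weights have not been characterized for any $d\ge2$. The difficulty is that $x$ lies on the boundary of its cube. A small shift of $x$ can therefore change the average completely.

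### 1.1 Related Work

**Weak-Type Inequalities.** Ombrosi [11] treated a dyadic version of $M^+$ in every dimension. Berra [1] obtained restricted weak-type versions of [6] and [11]. For $d\le2$, the results of [6, 14] give the one-sided form
$$u(\{M^+f>\lambda\})\le\frac C\lambda\int|f|\,M^-u\tag{1}$$
of the Fefferman–Stein inequality [5].

Wang [15] recently showed that the two-weight $A_p^+$ condition does not imply the weak type for $d\ge3$. That paper also reports an earlier endpoint obstruction for $d=3$. So the failure of (1) is not our discovery. We determine what replaces it.

**Strong-Type Inequalities.** Lerner and Ombrosi [9] and Berkovits [2] proved strong-type bounds for operators whose cubes keep a proportional distance from $x$. Such a lag is natural for parabolic equations [8], but it removes the difficulty described above. Testing on the functions $\sigma\chi_Q$ goes back to Sawyer. It characterizes even the two-weight inequality for the usual maximal operator [12], and for $M^+$ on the line [14].

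**Anchored Rectangle Packings.** Dumitrescu and Tóth [4] pack rectangles with prescribed lower-left corners by greedily splitting a square into staircase-shaped *tiles*. Damerius, Kaaser, Kling and Schneider [3] charge each tile to a *crown*, which consists of diagonal *towers*. Their crowns are disjoint because the greedy order leaves each tile an *exclusive area* free of other anchors. Their worst low-density tile is bounded by a hyperbola.

### 1.2 Our Contribution and Techniques

Our main result characterizes the strong-type weights in the plane.

**Theorem 1.** *Let $1<p<\infty$ and let $w$ be a weight on $\mathbb R^2$. Then $M^+$ is bounded on $L^p(w)$ if and only if there is a constant $C$ such that every axis-parallel square $Q$ satisfies*
$$\int_{\mathbb R^2}M^+(\sigma\chi_Q)^p\,w\le C\,\sigma(Q)<\infty.\tag{T}$$

Our second result repairs (1) at the price of one logarithm, whatever the dimension.

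**Theorem 2.** *For every $d$, every locally integrable $u\ge0$, every $f$ and every $\lambda>0$,*
$$u(\{M^+f>\lambda\})\le C_d\int\frac{|f|}\lambda\log\Bigl(e+\frac{|f|}\lambda\Bigr)M^-u.$$

We also show that the logarithm is needed, and that Theorem 1 depends on having a single weight.

**Theorem 3.**

*(a) For $d\ge3$ there is a weight $w\in A_1^+$ with the following property. If $\Phi\ge0$, $\Phi(0)=0$, and $w(\{M^+f>1\})\le\int\Phi(|f|)\,w$ for all $f$, then $\limsup_{t\to\infty}\Phi(t)/(t\log t)>0$.*

*(b) For $1<p<\infty$ and $n\ge1$ there are bounded functions $u,\sigma,g\ge0$ on $\mathbb R^2$ such that $\int M^+(\sigma\chi_E)^pu\le C_p\,\sigma(E)$ for all measurable $E$, but $\int M^+(g\sigma)^pu\ge c_p\,n^{p-1}\int g^p\sigma>0$.*

We use no theorem from [3], but we take our terminology and the notion of an exclusive area from it. A level set of $M^+f$ is covered by staircase-shaped tiles. We select their anchors greedily and use the resulting exclusive areas to bound the overlap of the crowns. This gives Theorem 2. For Theorem 1, we charge thin layers along the sides of a cube to diagonal towers, which reduces the problem to one dimension.

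We also borrow from harmonic analysis. Selecting points by their backward cubes appears in [6], and discarding points that are covered too often appears in [11]. Proposition 10 is modeled on the good-$\lambda$ inequality of Muckenhoupt and Wheeden [10]. The strong-type problem for $d\ge3$ remains open.

## 2 Preliminaries

Let $\mathbf 1=(1,\dots,1)$, and let $|x|$ be the maximum norm. Write $x\preceq y$ if $x_i\le y_i$ for all $i$. Cubes are axis-parallel, and dyadic cubes are half-open. A cube $Q$ has side length $\ell(Q)$ and concentric dilates $aQ$. We write $\langle f\rangle_Q$ for the average of $f$ over $Q$, and $w(E)=\int_Ew$. Implicit constants in $\lesssim$ depend only on $d$, $p$ and the constant in (T).

By monotone convergence, we may assume in Theorems 1 and 2 that **$f$ is nonnegative, bounded and compactly supported**. Then $\int_{Q^+(x,r)}f$ is continuous in $x$, and the sets $\{M^+f>\lambda\}$ are open and bounded.

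**Margins and Diagonals.** The *margin* of $z\in\mathbb R^d$ is $\mu(z)=\min_iz_i$. A *diagonal* is a line $\{y+\tau\mathbf 1:\tau\in\mathbb R\}$, and we measure length on it by $\tau$. The margin grows at unit rate along every diagonal.

**Consequences of Testing.** Condition (T) has two immediate consequences.

**Observation 4.** *If (T) holds, then $w\in A_p^+$, and $M^+f\in L^p(w)$ for every $f$ as above.*

*Proof.* For $Q=Q^+(z,r)$ and $x\preceq z$, we have
$$M^+(\sigma\chi_Q)(x)\ge\sigma(Q)\,(r+|x-z|)^{-2}.\tag{2}$$
Integrating the $p$-th power of (2) against $w$ over $Q^-(z,r)$ gives $A_p^+$.

Now let $z$ be the upper-right corner of a square containing the support of $f$. Then $M^+f(x)$ vanishes unless $x\preceq z$, and it is at most $C_f(1+|x-z|)^{-2}$. So (2) with $r=1$ and (T) give the second claim. ∎

## 3 A General Approach for Weighted Bounds

Suppose we want to charge finitely many objects to measurable sets $V_1,\dots,V_N$ that may overlap heavily. Fix a measurable *budget* $b\ge0$. Define the *depth* $n_i$ and the *crown* $C_i$ by
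$$n_i(y)=\#\{j\le i:y\in V_j\},\qquad C_i=\{y\in V_i:n_i(y)\le b(y)\}.$$

**Lemma 5.** *For every measurable $g\ge0$, we have $\sum_i\int_{C_i}g\le\int b\,g$.*

*Proof.* In the sets $V_i$ that contain it, a point $y$ has depths $1,2,3,\dots$ in turn. Hence it lies in at most $b(y)$ crowns. ∎

To apply the lemma, we order the sets from small scales to large ones. It then remains to show that each crown keeps enough of the mass of $f$.

## 4 Charging Scheme and Weak-Type Guarantee

This section proves Theorem 2. By scaling we assume $\lambda=1$. It suffices to bound $u(K)$ for a compact set $K\subseteq\{M^+f>1\}$.

### 4.1 Charging Scheme

**Construction of Tiles and Crowns.** Call a pair $(x,r)$ with $r\in2^{\mathbb Z}$ *heavy* if $\int_{Q^+(x,r)}f>(r/2)^d$. For each $z\in K$, rounding a suitable radius up to a power of two gives a heavy pair $(z,r)$. By continuity, $(z+\tau\mathbf 1,r)$ is heavy for small $\tau>0$. So finitely many cubes $Q^-(x,r)$ of heavy pairs cover $K$.

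Process these pairs by non-increasing radius. Keep $(x,r)$ unless $x\in Q^-(x',r')$ for a kept pair with $r'>r$. The kept points are the *anchors*, and $S_r$ denotes the set of anchors of radius $r$. Define
$$t_r=\bigcup_{x\in S_r}Q^-(x,2r),\qquad V_r=\bigcup_{x\in S_r}Q^+(x,r).$$
The *tiles* $t_r$ cover $K$, because a discarded pair satisfies $Q^-(x,r)\subseteq Q^-(x',2r')$.

Order the sets $V_r$ by increasing $r$. Let $n_r$ and $C_r$ be their depths and crowns for the budget $b=A\log(e+f)$. The constant $A$ is fixed in Lemma 8.

**Properties of the Charging Scheme.** The *exclusive area* of an anchor $x\in S_r$ is $X(x,r)=x-[r/2,r]^d$.

**Observation 6.** *Anchors of different radii have disjoint exclusive areas.*

*Proof.* Suppose $r'\le r/2$ and $y\in X(x,r)\cap X(x',r')$. Then $x-x'=(x-y)-(x'-y)\in[0,r]^d$. So $(x',r')$ would have been discarded. ∎

The next lemma turns this disjointness into exponential decay of the depth, by the usual John–Nirenberg iteration. Put $\Lambda=18^d$.

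**Lemma 7.** *For every dyadic cube $R$ of side $r$ and every integer $k\ge0$,*
$$|\{y\in R:n_r(y)>2\Lambda k\}|\le2^{-k}|R|.$$

*Proof.* Let $\mathcal D$ be the finite family of dyadic cubes $D$ that meet $V_{\ell(D)}$. Put $N_R(y)=\#\{D\in\mathcal D:y\in D\subseteq R\}$. Then $n_r\le N_R$ on $R$.

For $D\in\mathcal D$ of side $\ell$, choose $x_D\in S_\ell$ such that $Q^+(x_D,\ell)$ meets $D$. Its exclusive area has volume $2^{-d}|D|$ and lies in $\widetilde D=D-[0,2\ell]^d$. For fixed $\ell$, each point lies in at most $3^d$ of the cubes $\widetilde D$. By Observation 6, the chosen exclusive areas of all scales together also overlap at most $3^d$ times. Since $D\subseteq R$ implies $\widetilde D\subseteq\widetilde R$, we get
$$\int N_R=\sum_{D\in\mathcal D,\ D\subseteq R}|D|\le2^d3^d|\widetilde R|=\Lambda|R|.$$

Hence $|\{N_R>2\Lambda\}|\le|R|/2$. This set is the disjoint union of those cubes $D\in\mathcal D$ in $R$ that are strictly contained in exactly $2\Lambda$ cubes of $\mathcal D$ in $R$. On such a cube, $N_R=2\Lambda+N_D$. Induction on $k$ now gives $|\{N_R>2\Lambda k\}|\le2^{-k}|R|$. ∎

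**Lemma 8.** *For a suitable $A=A(d)$, every $x\in S_r$ satisfies $\int_{Q^+(x,r)\cap C_r}f\ge2^{-d-1}r^d$.*

*Proof.* Let $A=2\Lambda a$ with $a\in\mathbb N$. If $y\in Q^+(x,r)\setminus C_r$, then $n_r(y)>A\log(e+f(y))$. So there is a $k\ge1$ with $kA<n_r(y)\le(k+1)A$, and then $f(y)<e^{k+1}$.

The cube $Q^+(x,r)$ is covered by $2^d$ dyadic cubes of side $r$. Lemma 7 yields
$$\int_{Q^+(x,r)\setminus C_r}f\le2^dr^d\sum_{k\ge1}e^{k+1}2^{-ak}.$$
For large $a$ this is at most $2^{-d-1}r^d$. The claim follows because $(x,r)$ is heavy. ∎

### 4.2 Weak-Type Guarantee in Every Dimension

*Proof of Theorem 2.* Let $z\in t_r$. Some $x\in S_r$ satisfies $Q^+(x,r)\subseteq Q^+(z,3r)$. By Lemma 8,
$$1\le2^{d+1}r^{-d}\int_{C_r}f(y)\,\chi_{Q^-(y,3r)}(z)\,dy.$$
Integrating against $u$ over $t_r$ gives $u(t_r)\le2^{d+1}3^d\int_{C_r}f\,M^-u$. Lemma 5 then gives
$$u(K)\le\sum_ru(t_r)\le2^{d+1}3^dA\int f\log(e+f)\,M^-u.\qquad∎$$

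**Corollary 9.** *For every $d$ and $1<p<\infty$, we have $\int(M^+f)^pu\le C_{d,p}\int|f|^pM^-u$.*

*Proof.* We have $\{M^+f>2\lambda\}\subseteq\{M^+(f\chi_{\{|f|>\lambda\}})>\lambda\}$. Apply Theorem 2, multiply by $\lambda^{p-1}$, and integrate over $\lambda$. ∎

## 5 Strong-Type Guarantee in the Plane

This section proves Theorem 1. Throughout, $d=2$ and $\|\cdot\|$ is the norm of $L^p(w)$.

We slice the quadrant of $x$ into L-shaped *layers*
$$L_j(x)=\{y:2^j\le\mu(y-x)<2^{j+1}\},\qquad j\in\mathbb Z.$$
We use two operators that see only a bounded number of layers at a time:
$$Hf(x)=\sup_{j,r}\ r^{-2}\int_{Q^+(x,r)\cap L_j(x)}f,$$
$$H_iF(x)=\sup_r\ r^{-2}\int_{Q^+(x,r)\,\cap\,\{y\,:\,2^{i-2}\le\mu(y-x)<2^{i+5}\}}F.$$

The following three propositions assume (T).

**Proposition 10.** *We have $\|M^+f\|\lesssim\|Hf\|$.*

**Proposition 11.** *There are functions $G\ge0$ and $F_i\ge0$, $i\in\mathbb Z$, such that*
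$$Hf\lesssim G+\sup_iH_iF_i\qquad\text{and}\qquad\|G\|^p+\sum_i\|F_i\|^p\lesssim\|f\|^p.$$

**Proposition 12.** *We have $\|H_iF\|\lesssim\|F\|$ for all $F\ge0$, uniformly in $i$.*

*Proof of Theorem 1.* If (T) holds, the three propositions give
$$\|M^+f\|^p\lesssim\|G\|^p+\sum_i\|H_iF_i\|^p\lesssim\|f\|^p.$$

Conversely, let $M^+$ be bounded, and let $Q=Q^+(z,r)$. If $\sigma(Q)=\infty$, duality gives an $f\in L^p(w)$ with $\int_Q|f|=\infty$. Then $M^+f=\infty$ on $Q^-(z,r)$, which is impossible. So $\sigma(Q)<\infty$, and the choice $f=\sigma\chi_Q$ gives (T). ∎

The rest of this section proves the propositions. We use the following self-improvement property, which is derived from $A_p^+$ in Appendix A.

**Lemma 13.** *There is an $\varepsilon>0$ such that $\langle v^{1+\varepsilon}\rangle_Q\lesssim\langle v\rangle_{2Q}^{1+\varepsilon}$ for $v\in\{w,\sigma\}$ and all squares $Q$. In particular, with $\theta=\varepsilon/(1+\varepsilon)$, every measurable $B\subseteq Q$ satisfies*
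$$w(B)\lesssim(|B|/|Q|)^\theta\,w(2Q).$$

### 5.1 Reduction to a Single Layer

*Proof of Proposition 10.* Fix $\lambda>0$ and let $E=\{M^+f>\lambda\}$. The maximal dyadic squares $W$ with $5W\subseteq E$ partition $E$. On $2W$, the distance to the complement of $E$ is comparable to $\ell(W)$. Hence the squares $2W$ have bounded overlap.

Fix such a square $W$, of side $\ell$. By maximality, there is a point $z\notin E$ within distance $8\ell$ of every point of $W$. Define
$$B=\{x\in W:M^+f(x)>8\lambda,\ Hf(x)\le\gamma\lambda\}.$$
We claim that for every $\eta>0$ there is a $\gamma>0$, depending only on $\eta$, such that $|B|\le\eta|W|$.

Let $k\ge1$ and $t=2^{-k}\ell$, and assume $(k+4)\gamma\le1$. Consider the open staircase region
$$U=\{y:\mu(y-x_0)>t\text{ for some }x_0\in B\}.$$

*The part of $B$ outside $U$.* The translates $(B\setminus U)+2it\mathbf 1$ with $0\le i<2^{k-1}$ are pairwise disjoint. They lie in a square of side $2\ell$. Hence $|B\setminus U|\le2^{3-k}|W|$.

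*The part of $B$ inside $U$.* Let $x\in B\cap U$, and choose $x_0\in B$ with $\mu(x-x_0)>t$. For $r\ge\ell$, split the points $y\in Q^+(x,r)$ into two groups.

- Points with $\mu(y-x)\ge8\ell$ exist only if $r\ge8\ell$. They lie in $Q^+(z,2r)$, so their $f$-mass is at most $4\lambda r^2$.
- The other points lie in $Q^+(x_0,2r)$ and satisfy $t<\mu(y-x_0)<9\ell$. They are covered by $k+4$ layers of $x_0$, so their mass is at most $4(k+4)\gamma\lambda r^2\le4\lambda r^2$.

Thus $M^+f(x)>8\lambda$ is witnessed by a radius $r<\ell$, and for this radius $Q^+(x,r)\subseteq U\cap3W$. The weak $(1,1)$ inequality for the ordinary maximal operator gives
$$|B\cap U|\lesssim\lambda^{-1}\int_{U\cap3W}f.$$

To bound this integral, divide $W$ into $4^{k+1}$ cells of side $t/2$. Pick one point of $B$ from each cell that meets $B$. Every $y\in U\cap3W$ satisfies $y\in Q^+(x',2\ell)$ and $\mu(y-x')>t/2$ for some picked point $x'$. Each $x'$ needs at most $k+3$ layers. Therefore $|B\cap U|\lesssim4^k(k+3)\gamma|W|$. Choosing first $k$ and then $\gamma$ proves the claim.

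Apply Lemma 13 and sum over $W$ to obtain
$$w(\{M^+f>8\lambda\})\le w(\{Hf>\gamma\lambda\})+C\eta^\theta\,w(\{M^+f>\lambda\}).$$
Integrating against $p\lambda^{p-1}d\lambda$ gives
$$8^{-p}\|M^+f\|^p\le\gamma^{-p}\|Hf\|^p+C\eta^\theta\|M^+f\|^p.$$
The last norm is finite by Observation 4. So for small $\eta$, the last term can be absorbed into the left-hand side. ∎

### 5.2 Charging Layers to Towers

For a dyadic square $Q$, let $Q^\sharp=Q+4\ell(Q)\mathbf 1$, which is again dyadic. For $m\in\mathbb Z$, let $\Omega_m$ be the union of the interiors of the squares $3Q$, taken over all dyadic $Q$ with $\langle f\rangle_{Q^\sharp}>2^m$. These sets are open, bounded and nested, and they are empty for large $m$.

The next lemma is a strong-type bound with lag, in the spirit of [2, 9]. We include a proof.

**Lemma 14.** *We have $\sum_m2^{mp}w(\Omega_m)\lesssim\|f\|^p$.*

*Proof.* Let $q=1+(p-1)/(1+\varepsilon)$. Then $1<q<p$ and $w^{-1/(q-1)}=\sigma^{1+\varepsilon}$. For a suitable point $z$, we have $3Q\subseteq Q^-(z,4\ell(Q))$ and $2Q^\sharp\subseteq Q^+(z,4\ell(Q))$. Lemma 13 and $A_p^+$ therefore give
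$$w(3Q)\Bigl(\int_{Q^\sharp}w^{-1/(q-1)}\Bigr)^{q-1}\lesssim|Q|^{q-p}\,w(3Q)\,\sigma(2Q^\sharp)^{p-1}\lesssim|Q|^q.\tag{3}$$

Fix $\lambda=2^m$ and let $g=f\chi_{\{f>\lambda/2\}}$. The maximal dyadic squares $Q$ with $\langle f\rangle_{Q^\sharp}>\lambda$ are disjoint, and their triples cover $\Omega_m$. Take finitely many of them, $Q_1,Q_2,\dots$, ordered by non-decreasing size. Since $\langle g\rangle_{Q_i^\sharp}>\lambda/2$, we can choose $V_i\subseteq Q_i^\sharp$ with $\int_{V_i}g=\lambda|Q_i|/2$.

Suppose $j\le i$ and $V_j$ meets $V_i$. Then $Q_j^\sharp\subseteq Q_i^\sharp$. So $Q_j$ lies in $Q_i^\sharp-[0,4\ell(Q_i)]^2$, which has area $25|Q_i|$. As the squares $Q_j$ are disjoint, the depth satisfies
$$\int_{V_i}g\,n_i\le\tfrac{25}2\lambda|Q_i|=25\int_{V_i}g.$$
With the budget $b=50$, Markov's inequality shows $\int_{C_i}g\ge\lambda|Q_i|/4$.

Hölder's inequality and (3) now give $w(3Q_i)\lesssim\lambda^{-q}\int_{C_i}g^qw$. By Lemma 5,
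$$w(\Omega_m)\lesssim2^{-mq}\int_{\{f>2^{m-1}\}}f^qw.$$
Multiply by $2^{mp}$ and sum over $m$, using $q<p$. ∎

*Proof of Proposition 11.* Let $\delta_m(y)$ be the distance from $y$ to the complement of $\Omega_m$. Define
$$G=\sum_m2^m\chi_{\Omega_m},\qquad F_i=\sum_m2^m\chi_{\{2^{i-1}\le\delta_m<2^{i+2}\}}.$$
Then $\sum_iF_i=3G$. Since the sets $\Omega_m$ are nested, $G^p\le2^p\sum_m2^{mp}\chi_{\Omega_m}$. So the norm bound follows from Lemma 14.

For the pointwise bound, fix $x$, $r$ and $j$, and let $S=Q^+(x,r)\cap L_j(x)$. We may assume that $\rho=2^j\le r$, since otherwise $S$ is empty.

*Moving the mass backward.* Consider a dyadic square $P$ of side $\rho/8$ that meets $S$ and satisfies $2^m<\langle f\rangle_P\le2^{m+1}$. Write $P=Q^\sharp$, so that $Q=P-(\rho/2)\mathbf 1$. Every $y\in Q$ satisfies
$$y\in Q^+(x,r),\qquad\mu(y-x)<2\rho,\qquad\delta_m(y)\ge\rho/8.$$
These squares $Q$ are disjoint. Hence
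$$\int_Sf\le\sum_m2^{m+1}\sum_{i\ge j-3}|Y_{m,i}|,\tag{4}$$
where
$$Y_{m,i}=\{y\in Q^+(x,r):\mu(y-x)<2\rho,\ 2^i\le\delta_m(y)<2^{i+1}\}.$$

If $2^i>r$ and $Y_{m,i}$ is nonempty, then $x\in\Omega_m$. For fixed $m$, the sets $Y_{m,i}$ are disjoint subsets of $Q^+(x,r)$. So all terms with $2^i>r$ together contribute at most $2r^2G(x)$ to (4).

*Building towers.* Now let $2^i\le r$. Over each $y\in Y_{m,i}$, erect the *tower*
$$\{y+\tau\mathbf 1:2^{i-2}\le\tau\le2^{i-1}\}.$$
Since $\delta_m$ is 1-Lipschitz and $j\le i+3$, this tower lies in
$$T_{m,i}=\{y'\in Q^+(x,2r):2^{i-2}\le\mu(y'-x)<2^{i+5},\ 2^{i-1}\le\delta_m(y')<2^{i+2}\}.$$

On any diagonal that meets $Y_{m,i}$, the set $Y_{m,i}$ has length at most $2\rho$, while $T_{m,i}$ has length at least $2^{i-2}$. By Fubini's theorem,
$$|Y_{m,i}|\le2^{j-i+3}|T_{m,i}|.$$
The definitions also give $\sum_m2^m|T_{m,i}|\le4r^2H_iF_i(x)$. Inserting both bounds into (4) yields
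$$r^{-2}\int_Sf\le2G(x)+8\sum_{i\ge j-3}2^{j-i+3}H_iF_i(x)\le2G(x)+2^{10}\sup_iH_iF_i(x).\qquad∎$$

### 5.3 The Bound for a Single Strip

*Proof of Proposition 12.* Put $\rho=2^{i-2}$. Condition (T) is invariant under swapping the coordinates. So it suffices to treat the horizontal arm of the region defining $H_i$, where
$$\rho\le y_2-x_2<128\rho\qquad\text{and}\qquad y_1-x_1\ge\rho.$$

Split this arm into the pieces $h\le y_1-x_1<2h$, where $h$ is a power of two with $\rho\le h\le r$. We have $\sum_{h\le r}(h/r)^2\le4/3$. So it suffices to bound the supremum over $h\ge\rho$ of $h^{-2}$ times the integral of $F$ over one piece.

Let $Z$ be the dyadic interval of length $\rho$ that contains $x_2$. Then $y_2$ lies in one of the intervals $Z'=Z+\nu\rho$ with $1\le\nu\le128$. Likewise, $y_1$ lies in one of the two dyadic intervals $J$ of length $h$ with
$$x_1\in J^\leftarrow:=(J-|J|)\cup(J-2|J|).$$
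Hence it suffices to prove, for fixed $Z$ and $Z'$,
$$\int_{\mathbb R\times Z}\Bigl(\sup_{J:\,x_1\in J^\leftarrow}|J|^{-2}\int_{J\times Z'}F\Bigr)^pw(x)\,dx\lesssim\int_{\mathbb R\times Z'}F^pw.\tag{5}$$
By monotone convergence, we may restrict $J$ to a finite family of dyadic intervals with $|J|\ge\rho$.

Choose disjoint sets $E_J\subseteq J^\leftarrow\times Z$ according to where the supremum is attained. Write $F=g\sigma$ and $s_J=\sigma(J\times Z')$. The left-hand side of (5) equals
$$\sum_Ja_J\Bigl(s_J^{-1}\int_{J\times Z'}g\sigma\Bigr)^p,\qquad a_J=w(E_J)\bigl(s_J/|J|^2\bigr)^p.$$
Since $F^pw=g^p\sigma$, the Carleson embedding theorem (Appendix A) reduces (5) to
$$\sum_{J\subseteq J_0}a_J\lesssim s_{J_0}\qquad\text{for every dyadic }J_0.\tag{6}$$

Let $Q_J$ be the square that has the same bottom side as $J\times Z'$ and lies above that side. Then $J\times Z'\subseteq Q_J$. Also, $J\subseteq J_1$ implies $Q_J\subseteq Q_{J_1}$. For $x\in E_J$ we have $Q_J\subseteq Q^+(x,129|J|)$. Therefore
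$$\sigma(Q_J)/|J|^2\lesssim M^+(\sigma\chi_{Q_{J_1}})(x)\qquad\text{for }x\in E_J\text{ and }J\subseteq J_1.$$

Say that $J$ has *class* $k\ge0$ if $2^k\le\sigma(Q_J)/s_J<2^{k+1}$. Let $J_1$ be maximal among the class-$k$ intervals of our family inside $J_0$. By the disjointness of the sets $E_J$ and by (T),
$$\sum_{J\subseteq J_1,\ \text{class }k}a_J\lesssim2^{-kp}\int M^+(\sigma\chi_{Q_{J_1}})^pw\lesssim2^{-kp}\sigma(Q_{J_1})\lesssim2^{-k(p-1)}s_{J_1}.$$
For fixed $k$, the intervals $J_1$ are disjoint. Summing over $J_1$ and then over $k$ gives (6). ∎

## 6 Lower Bounds

For Theorem 3(a), we place many boxes of equal weight along a curve, so that all of them lie in one level set of $M^+f$. They play the role of the equal-area rectangles in the hyperbola tile of [3].

*Proof of Theorem 3(a).* First let $d=3$. Write $s=x_2+x_3$ and $s^+=\max(s,0)$. For every $n\in\{2,4,8,\dots\}$ and every $j$ with $2n\le j<3n$, put
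$$r_j=2^j,\qquad\varepsilon_j=2^{3j-6n}.$$
Each $j$ belongs to at most one $n$, and $1\le\varepsilon_j\le r_j$. Define
$$\varphi_j(t)=\frac{r_j^3}{(\varepsilon_j+|t+r_j|)^3}\,\chi_{\{|t+r_j|\le r_j/2\}},\qquad w(x)=e^{s^+}\Bigl(1+\sum_j\varphi_j(x_1)\,\chi_{\{s\ge-\varepsilon_j\}}\Bigr).$$
Note that $\int\varphi_j\le r_j^3/\varepsilon_j^2$, and that each $t$ lies in the support of at most two functions $\varphi_j$.

*The weight lies in $A_1^+$.* We average $w$ over $Q^-(x,h)$ and write $t=x_1$. The first summand contributes at most $e^{s^+}$.

Summand $j$ contributes nothing unless $s\ge-\varepsilon_j$. In that case, integrating its $s$-dependent factor over the last two coordinates gives at most $h^2e^{s^+}$. It also gives at most
$$\int_{-\varepsilon_j}^s(s-s')\,e^{(s')^+}ds'\lesssim\varepsilon_j^2e^{s^+}.$$
So, up to a constant, summand $j$ contributes at most $e^{s^+}I_j$, where
$$I_j=\min\Bigl(h^{-1}\int_{t-h}^t\varphi_j,\ \ (r_j/h)^3\Bigr).$$

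- Suppose $\varphi_j(t)>0$. Use the first term of the minimum if $h\le(\varepsilon_j+|t+r_j|)/2$, and the second otherwise. Either way, $I_j\le8\varphi_j(t)$.
- Suppose $\varphi_j(t)=0$ and $r_j\le4h$. The second terms for these $j$ have a bounded sum.
- Suppose $\varphi_j(t)=0$ and $r_j>4h$. Then $\varphi_j\le64$ on $[t-h,t]$, so the first terms for these $j$ sum to at most $128$.

Hence $M^-w\le Cw$.

*The level set is large.* Fix $n$, and let $T=2^{6n}$ and $L=2^{3n+2}$. Define
$$F=\{0\le x_1\le1,\ 0\le s\le1,\ |x_2|\le2L\}.$$
Then $w(F)\le4eL$. For $2n\le j<3n$, consider the pairwise disjoint sets
$$B_j=\{|x_1+r_j|\le\varepsilon_j/2,\ -\varepsilon_j\le s\le-\varepsilon_j/2,\ |x_2|\le L\}.$$
Each has volume $L\varepsilon_j^2$. Since $r_j^3/\varepsilon_j=T$, we get $w(B_j)\ge\frac8{27}LT$.

For $x\in B_j$, the cube $Q^+(x,3r_j)$ contains every $y\in F$ with $0\le y_2-x_2\le\varepsilon_j/2$. These points have volume $\varepsilon_j/2$, so $M^+\chi_F(x)\ge1/(54T)$. Applying the assumed inequality to $f=55T\chi_F$ gives
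$$\tfrac8{27}\,nLT\le4eL\,\Phi(55T).$$
As $n=\frac16\log_2T$, the claim follows.

For $d>3$, let $w$ be independent of the extra coordinates. Multiply $F$ by $[-2L,2L]^{d-3}$ and $B_j$ by $[-L,L]^{d-3}$. The same estimates then hold up to constants. ∎

For part (b), we embed a two-dimensional Hardy operator. Sawyer [13] showed that such operators also require a dual testing condition.

*Proof of Theorem 3(b).* Let $N=2^n$. Let $I=\{a,\dots,b\}$ range over the dyadic blocks of $\{1,\dots,N\}$, and write $|I|$ for the cardinality of $I$. We spread mass uniformly over squares of side $1/(8N)$:

- $u$ has mass $4^{jp}$ on the square $X_j$ centered at $(-2^j,\ j/N)$, for $1\le j\le N$;
- $\sigma$ has mass $|I|^{1-p'}$ on the square $Y_I$ centered at $(2^a,\ (b+\frac12)/N)$.

For $x\in X_j$ and $y\in Y_I$, we have $x\preceq y$ exactly when $b\ge j$. In that case $|y-x|$ is comparable to $2^{\max(j,a)}$, and $\max(j,a)\in I$.

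Given $E$, put $c_I=\sigma(E\cap Y_I)$ and $v_i=\sum_{I\ni i}c_I$. On $X_j$ we have $M^+(\sigma\chi_E)\lesssim\sum_{i\ge j}4^{-i}v_i$. By Young's convolution inequality,
$$\int M^+(\sigma\chi_E)^pu\lesssim\sum_iv_i^p.$$
The blocks containing $i$ form a chain, and $c_I\le|I|^{1-p'}$. Hence
$$v_i^p\le p\sum_{I\ni i}c_I\Bigl(\sum_{I'\supseteq I}c_{I'}\Bigr)^{p-1}\lesssim\sum_{I\ni i}\frac{c_I}{|I|}.$$
Summing over $i$ gives the testing inequality.

Finally, let $g=|I|^{p'-1}$ on $Y_I$, and $g=0$ elsewhere. Then $\int g^p\sigma=\sum_I|I|=(n+1)N$. Each $j$ lies in $n+1$ blocks, and each block has $g\sigma$-mass $1$. So $M^+(g\sigma)\gtrsim(n+1)4^{-j}$ on $X_j$, and $\int M^+(g\sigma)^pu\gtrsim(n+1)^pN$. ∎

## A Auxiliary Notions and Results

Besides the weak $(1,1)$ inequality for the ordinary maximal operator, we use two classical results.

**Gehring's lemma, in the form of Giaquinta and Modica [7].** *Let $g\ge0$ be locally square integrable on $\mathbb R^2$, with $\langle g^2\rangle_Q\le K\langle g\rangle_{2Q}^2$ for all squares $Q$. Then there are $\varepsilon>0$ and $C$, depending only on $K$, such that $\langle g^{2+2\varepsilon}\rangle_Q\le C\langle g^2\rangle_{2Q}^{1+\varepsilon}$ for all squares $Q$.*

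**Dyadic Carleson embedding (see [12]).** *Let $1<p<\infty$, let $\sigma$ be a weight on a strip $\mathbb R\times Z'$, and put $s_J=\sigma(J\times Z')$ for dyadic intervals $J$. Suppose the numbers $a_J\ge0$ satisfy $\sum_{J\subseteq J_0}a_J\le Ks_{J_0}$ for all dyadic $J_0$. Then every $g\ge0$ satisfies*
$$\sum_Ja_J\Bigl(s_J^{-1}\int_{J\times Z'}g\sigma\Bigr)^p\le C_pK\int_{\mathbb R\times Z'}g^p\sigma.$$

*Proof of Lemma 13.* Let $R$ be one of the four quarters of $Q$, and put $R^\pm=R\pm\ell(R)\mathbf 1$. Both squares lie in $2Q$. By $A_p^+$ and the monotonicity of power means,
$$\langle w\rangle_R\lesssim\langle w^{-1/(p-1)}\rangle_{R^+}^{-(p-1)}\le\langle w^{1/2}\rangle_{R^+}^2,$$
$$\langle\sigma\rangle_R\lesssim\langle\sigma^{-(p-1)}\rangle_{R^-}^{-1/(p-1)}\le\langle\sigma^{1/2}\rangle_{R^-}^2.$$
Summing over the four quarters gives $\langle v\rangle_Q\lesssim\langle v^{1/2}\rangle_{2Q}^2$ for $v\in\{w,\sigma\}$. Apply Gehring's lemma to $g=v^{1/2}$, and take the smaller of the two exponents $\varepsilon$. The bound on $w(B)$ then follows from Hölder's inequality. ∎
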